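\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PoS}{\mathit{PoS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\hs}{\hat{s}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The exact tradeoff between payments and the Price of Stability in Group Formation Games inspired by IXPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the group formation game that Anshelevich and Zhu introduced to model Internet Exchange Points. Agents pay to join facilities, share the cost of opening them, and are penalized for being separated from their neighbors. Let $\Delta$ be the least total payment with which a coordinator can make a social optimum $s^*$ stable, and let $\PoS$ be the Price of Stability of the same instance. For agents who use at most one facility, Anshelevich and Zhu proved that $\frac{\Delta}{c(s^*)}\le 1-\frac25\PoS$. We determine the exact tradeoff:
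\[
\frac{\Delta}{c(s^*)}\le\min\left\{\frac{3-\PoS}{4},\ \frac{4-2\PoS}{3}\right\},
\]
and this is tight over the whole range $1\le \PoS\le 2$. In particular, the best possible constant in place of $\frac25$ is $\frac37$. We then settle their multiple-facility model, for which no tradeoff was known. There the exact bound is $\min\{\frac12,\frac94-\PoS\}$. Finally, we show that in both models a budget of $\beta\, c(s^*)$, with $\beta\le\frac12$, suffices to stabilize some solution of cost at most $2(1-\beta)c(s^*)$, which is also tight.
\end{abstract}

\section{Introduction}

We consider a coordination game of Anshelevich and Zhu \cite{AZ} in which agents decide which facilities to use. Agent $i$ pays $w(i,f_k)$ to connect to facility $f_k$. Two agents with no facility in common each pay a disconnection cost $w(i,j)$, and the users of a facility must together cover its opening cost $c(f_k)$. In the motivating application the agents are Internet Service Providers and the facilities are Internet Exchange Points (IXPs). The disconnection cost is then the expense of routing traffic by other means.

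An agent who leaves a facility bears only half of the disconnection cost that it creates, so the social optimum $s^*$ need not be stable. A coordinator can respond in two ways. It can accept the best stable solution, which costs $\PoS$ times the optimum. Or it can pay the agents a total of $\Delta$ to stay at $s^*$. The main theorem of \cite{AZ} (Theorem 5.3 in the arXiv version) says that these two options cannot both be very expensive: if each agent uses at most one facility, then
\begin{equation}\label{eq-AZ}
\frac{\Delta}{c(s^*)}\le 1-\frac25\PoS .
\end{equation}
To our knowledge, this has remained the best bound. The two-agent example used in \cite{AZ} to show that $\PoS$ can approach $2$ reaches only the line $1-\frac12\PoS$, which leaves a gap at every value of $\PoS$. The same paper also defines a model in which agents may use several facilities, but proves no tradeoff for it.

\subsection*{Our Contributions}

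We determine, up to closure, the set of all possible pairs $(\PoS,\Delta/c(s^*))$ in both models; see Figure~\ref{fig}. Our upper bounds hold for arbitrary facility costs and for every optimum. The matching examples have zero facility costs and a unique optimum.

For a single facility per agent, we prove in Section~\ref{sec-single} the tight bound
\[
\frac{\Delta}{c(s^*)}\le\min\left\{\frac{3-\PoS}{4},\ \frac{4-2\PoS}{3}\right\}.
\]
This is strictly smaller than \eqref{eq-AZ} everywhere. As $\PoS$ approaches $2$ the required payment tends to zero, whereas \eqref{eq-AZ} allows a fifth of the optimal cost. The corner at $(\frac75,\frac25)$ shows that the natural guess $1-\frac12\PoS$ is false. The upper bound uses the same three auxiliary assignments as \cite{AZ}, but replaces the argument by contradiction there with a weighted average that loses nothing.

For multiple facilities per agent, we prove in Section~\ref{sec-multi} the tight bound
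\[
\frac{\Delta}{c(s^*)}\le\min\left\{\frac12,\ \frac94-\PoS\right\}.
\]
Thus \eqref{eq-AZ} fails in this model. A different argument is needed here, because two agents may share several facilities, and moves that are harmless one at a time can together separate them at an enormous cost. Instead of moving agents away from $s^*$, we add groups of agents to one facility at a time in a potential minimizer. This bounds the total incentive to deviate from $s^*$. The model of \cite{AZ} lets an agent leave only one facility per deviation. We show that our result holds without this restriction when facility costs are zero, and that the restriction cannot be removed in general.

Finally, in Section~\ref{sec-budget} we let the coordinator choose which solution to stabilize within a given budget. For that question the straight line from $(1,\frac12)$ to $(2,0)$ is the exact answer in both models.

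\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=7cm,y=6.5cm]
\fill[gray!10] (1,0)--(1,.5)--(1.75,.5)--(2,.25)--(2,0)--cycle;
\fill[gray!35] (1,0)--(1,.5)--(1.4,.4)--(2,0)--cycle;
\draw[->] (1,0)--(2.1,0) node[right] {$\PoS$};
\draw[->] (1,0)--(1,.67) node[above] {$\Delta/c(s^*)$};
\draw[very thick] (1,.5)--(1.4,.4)--(2,0);
\draw[thick] (1,.5)--(1.75,.5)--(2,.25)--(2,0);
\draw[dashed] (1,.6)--(2,.2);
\fill (1.4,.4) circle (2pt) node[below left] {$(\frac75,\frac25)$};
\fill (1.75,.5) circle (2pt) node[above] {$(\frac74,\frac12)$};
\fill (2,.25) circle (2pt) node[right] {$(2,\frac14)$};
\node[below] at (1,0) {$1$};
\node[below] at (2,0) {$2$};
\node[left] at (1,0) {$0$};
\node[left] at (1,.5) {$0.5$};
\node[left] at (1,.6) {$0.6$};
\end{tikzpicture}
\caption{The exact region for a single facility per agent (dark) and for multiple facilities per agent (dark and light together). The dashed line is the earlier single-facility bound \eqref{eq-AZ}.}
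\label{fig}
\end{figure}

\section{Related Work}

Paying agents to accept a desirable outcome has been studied in several kinds of games. Bachrach et al.\ \cite{BEM} introduced the cost of stability for coalitional games. Augustine et al.\ \cite{ACFK} studied subsidies in network design games. They considered both the subsidy needed to enforce a given solution and the best solution enforceable within a budget; Section~\ref{sec-budget} asks the second question for our game. Anshelevich and Sekar \cite{AS} related the payments that stabilize the optimum to the quality of approximate equilibria in a coordination game. Their agents maximize utility and there are no opening costs, so their ratios do not transfer to our setting.

With one facility per agent and no opening costs, the social cost below is a uniform labeling objective \cite{KT}, and the game is a relative of the discrete preference games of Chierichetti, Kleinberg and Oren \cite{CKO}. Bounding the Price of Stability through a potential function \cite{MS} is the method of Anshelevich et al.\ \cite{ADK}.

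The closest work is \cite{AZ}, which proves $\PoS\le2$ in both models in addition to \eqref{eq-AZ}. We take from it the models, the potentials $\Phi_\lambda$, the idea of closing a facility whose users cannot pay for it, the two-agent example, and the assignments $s^0,s^1,s^2$ of Section~\ref{sec-single}. We reprove what we need, so the paper is self-contained.

\section{Model and Preliminaries}\label{sec-model}

There is a set $\A$ of $n$ agents and a set $\F=\{f_1,\dots,f_m\}$ of facilities. The connection costs $w(i,f_k)$, the disconnection costs $w(i,j)=w(j,i)$ and the facility costs $c(f_k)$ are nonnegative. A strategy of agent $i$ is a set $s_i\subseteq\F$. In the \emph{single-facility model} we require $|s_i|\le1$, and in the \emph{multiple-facility model} every set is allowed. In an assignment $s=(s_1,\dots,s_n)$, a facility is \emph{open} if some agent uses it, and agents $i,j$ are \emph{connected} if $s_i\cap s_j\neq\emptyset$. Sums over $(i,j)$ range over unordered pairs of distinct agents. We write $w(i,K)=\sum_{f_k\in K}w(i,f_k)$ and $x^+=\max\{x,0\}$. Define
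\[
F(s)=\sum_{f_k\text{ open}}c(f_k),\qquad C(s)=\sum_i w(i,s_i),\qquad D(s)=\sum_{(i,j):\,s_i\cap s_j=\emptyset}w(i,j).
\]
The social cost is $c(s)=F(s)+C(s)+2D(s)$. The cost of agent $i$, apart from its share of facility costs, is
\[
\tc_i(s)=w(i,s_i)+\sum_{j\ne i:\,s_i\cap s_j=\emptyset}w(i,j),
\]
and its \emph{gain} from switching to $s_i'$ is $g_i(s,s_i')=\tc_i(s)-\tc_i(s_i',s_{-i})$.

For each $f_k\in s_i$, agent $i$ is charged a price $\gamma_i(f_k)\ge0$ and may receive a payment $\Delta_i(f_k)\ge0$ from the coordinator. Both stop if $i$ leaves $f_k$. A deviating agent expects to be charged no price at the facilities it joins. As in \cite{AZ}, a strategy $s_i'$ is a \emph{valid deviation} if $|s_i\setminus s_i'|\le1$, which is no restriction in the single-facility model.

\begin{definition}\label{def-stable}
An assignment $s$ is \textbf{stabilized} by payments $\Delta_i(f_k)$ if there are prices $\gamma$ such that $\sum_{i:f_k\in s_i}\gamma_i(f_k)=c(f_k)$ for every open $f_k$, and for every agent $i$ and valid deviation $s_i'$,
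\[
g_i(s,s_i')+\sum_{f_k\in s_i\setminus s_i'}\bigl(\gamma_i(f_k)-\Delta_i(f_k)\bigr)\le0 .
\]
It is \textbf{stable} if it is stabilized by zero payments.
\end{definition}

Fix an assignment $s^*$ of minimum social cost, and assume $c(s^*)>0$. We abbreviate $F(s^*)$, $C(s^*)$, $D(s^*)$ to $F^*,C^*,D^*$. Let $\Delta$ be the least total payment that stabilizes $s^*$.\footnote{In the single-facility model, \cite{AZ} also allows payments to agents who use no facility. By Lemma~\ref{lem-min}(a) such agents have no profitable deviation at $s^*$, so $\Delta$ is the same under both conventions.} The Price of Stability $\PoS$ of the instance is the least cost of a stable assignment, divided by $c(s^*)$. We call $(\PoS,\Delta/c(s^*))$ the \emph{point} of the instance.

Joining a closed facility connects an agent to nobody. Hence we may, and do, consider only deviations to sets of facilities that are already open.

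\subsection{Pricing Strategies and Stability}

For $f_k\in s_i$, let
\[
Q_i(s,f_k)=-\max\bigl\{g_i(s,s_i') : s_i\setminus s_i'=\{f_k\}\bigr\}
\]
be the least increase in $\tc_i$ when $i$ must leave $f_k$. For $1\le\lambda\le2$, let $\Phi_\lambda=F+C+\lambda D$, and write $\Phi=\Phi_1$. Note that $\Phi_2=c$. The next lemma collects arguments from \cite{AZ} in a form that covers both models and all $\lambda$.

\begin{lemma}\label{lem-min}
In either model, let $s$ minimize $\Phi_\lambda$, where $1\le\lambda\le2$.
\begin{enumerate}
\item[(a)] For every strategy $s_i'$ consisting of open facilities, whether or not it is a valid deviation, $g_i(s,s_i')\le(1-\frac1\lambda)\bigl(w(i,s_i)-w(i,s_i')\bigr)$.
\item[(b)] For every open $f_k$, $\sum_{i:f_k\in s_i}Q_i(s,f_k)\ge c(f_k)$.
\item[(c)] The least total payment that stabilizes $s$ is $\sum_i\sum_{f_k\in s_i}(-Q_i(s,f_k))^+$, and this is at most $(1-\frac1\lambda)C(s)$.
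\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $g=g_i(s,s_i')$ and $p=w(i,s_i)-w(i,s_i')$. The switch lowers $C$ by $p$, lowers $D$ by $g-p$, and does not raise $F$. Minimality gives $p+\lambda(g-p)\le0$, which is the claim.

(b) Let $S$ be the set of users of $f_k$. Form $t$ by moving all $i\in S$ simultaneously to strategies $t_i$ attaining $Q_i(s,f_k)$. This closes $f_k$ and opens nothing. Every agent $j$ has $f_k\notin t_j$ and $t_j\supseteq s_j\setminus\{f_k\}$, so $t_i\cap t_j\supseteq t_i\cap s_j$ for all $i,j$. It follows that $\tc_i(t)\le\tc_i(s)+Q_i(s,f_k)$ for $i\in S$, and that no agent outside $S$ loses a connection.

All pairs inside $S$ are connected in $s$; let $x$ be the weight of those disconnected in $t$. Let $y$ be the weight of the newly connected pairs, each of which has exactly one member in $S$. Since $\lambda(x-y)\le2x-y$,
\begin{align*}
0\le\Phi_\lambda(t)-\Phi_\lambda(s)&\le-c(f_k)+C(t)-C(s)+2x-y\\
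&=-c(f_k)+\sum_{i\in S}\bigl(\tc_i(t)-\tc_i(s)\bigr)\le-c(f_k)+\sum_{i\in S}Q_i(s,f_k).
\end{align*}

(c) By (a), a deviation that leaves no facility has no positive gain. The remaining conditions on deviations say exactly that $\gamma_i(f_k)-\Delta_i(f_k)\le Q_i(s,f_k)$ whenever $f_k\in s_i$. As prices are nonnegative, we need $\Delta_i(f_k)\ge(-Q_i(s,f_k))^+$. With exactly these payments, all prices with $0\le\gamma_i(f_k)\le Q_i(s,f_k)^+$ satisfy the conditions, and by (b) they can be chosen to sum to $c(f_k)$. Finally, (a) gives $-Q_i(s,f_k)\le(1-\frac1\lambda)w(i,f_k)$.
\end{proof}

From now on, $\hs$ denotes a minimizer of $\Phi$. By Lemma~\ref{lem-min}(c) with $\lambda=1$ it is stable, so
\begin{equation}\label{eq-pos}
\PoS\cdot c(s^*)\le c(\hs)\le2\Phi(\hs)\le2\Phi(s)\qquad\text{for every assignment }s.
\end{equation}
Taking $s=s^*$ recovers $\PoS\le2$. The same lemma with $\lambda=2$ gives
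\begin{equation}\label{eq-half}
\Delta\le\tfrac12C^*\le\tfrac12c(s^*).
\end{equation}

\subsection{Combining Instances}\label{sec-combine}

Call an instance \emph{simple} if all facility costs are zero and the optimum is unique. In such an instance all prices are zero.

\begin{lemma}\label{lem-convex}
In either model, the points of simple instances form a convex set. The same holds for simple instances with at most two facilities.
\end{lemma}

\begin{proof}
Take two simple instances and $0<\theta<1$, and scale them to have optimal costs $\theta$ and $1-\theta$. If one has fewer facilities, pad it with facilities whose connection costs are so large that no optimal or stable assignment uses them; this does not change its point. Now identify the two facility sets and take the disjoint union of the agents, with zero disconnection cost between the two groups. Since facility costs are zero, neither group affects the costs of the other. So the new instance is simple, and its optimal cost, least stable cost and least payment are the sums of those of the two parts. Its point is the convex combination of their points with weights $\theta$ and $1-\theta$.
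\end{proof}

It therefore suffices to approach the vertices of the regions in Figure~\ref{fig}. Three of them come from the two-agent example of \cite{AZ}. For $0<x<2$, the simple instance $I(x)$ has one facility, with $w(1,f_1)=0$, $w(2,f_1)=x$ and $w(1,2)=1$. In the optimum both agents use $f_1$, at cost $x$, and every other assignment costs at least $2$. If $x\le1$, the optimum is stable and the point is $(1,0)$. If $x>1$, then $\Delta=x-1$ and agent $2$ uses $f_1$ in no stable assignment, so the point is $(\frac2x,1-\frac1x)$. This tends to $(2,0)$ as $x\downarrow1$ and to $(1,\frac12)$ as $x\uparrow2$. With one facility the two models coincide, so these points belong to both.

\section{Single Facility per Agent: The Exact Tradeoff}\label{sec-single}

\subsection{Paying agents to stabilize $s^*$}

\begin{theorem}\label{thm-single}
For every instance of the single-facility model,
\[
\frac{\Delta}{c(s^*)}\le\min\left\{\frac{3-\PoS}{4},\ \frac{4-2\PoS}{3}\right\}\le1-\frac37\PoS .
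\]
\end{theorem}

We first set up the assignments used in the proof, following \cite{AZ}. Let $b_i$ be a strategy that maximizes $g_i(s^*,b_i)$ and contains no facility closed in $s^*$; possibly $b_i=s_i^*$. By Lemma~\ref{lem-min}, $\Delta=\sum_ig_i(s^*,b_i)$.

Call $(i,j)$ a \emph{swap} if $s_i^*=b_j=\{f_k\}$ and $s_j^*=b_i=\{f_\ell\}$ for some $k\ne\ell$. Let $Z$ be the sum of $w(i,j)$ over all swaps. Every swap is disconnected in $s^*$, so $Z\le D^*$. Let $\A_1$ consist of the agents with $s_i^*=\{f_k\}$ and $b_i=\{f_\ell\}$ for some $k<\ell$, and let $\A_2=\A\setminus\A_1$. Every swap has one member in each class.

Starting from $s^*$, we obtain $s^0$ by moving every agent $i$ to $b_i$. We obtain $s^1$ by moving only the agents of $\A_1$, and $s^2$ by moving only those of $\A_2$. The first inequality below is essentially in \cite{AZ}. The second shows that swaps, which make $s^0$ expensive, make $s^1$ and $s^2$ cheap.

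\begin{lemma}\label{lem-three}
The assignments $s^0,s^1,s^2$ satisfy
\begin{align}
\Phi(s^0)&\le c(s^*)-\Delta+Z,\label{eq-s0}\\
\Phi(s^1)+\Phi(s^2)&\le2c(s^*)-\Delta-D^*-Z.\label{eq-s12}
\end{align}
\end{lemma}

\begin{proof}
For strategies $K,L$, let $d(K,L)$ be $1$ if $K\cap L=\emptyset$ and $0$ otherwise. Put
\[
x_{ij}=d(b_i,s_j^*)+d(s_i^*,b_j),\qquad X=\sum_{(i,j)}w(i,j)\,x_{ij}.
\]
Then $\sum_i\tc_i(b_i,s^*_{-i})=C(s^0)+X$ and $\sum_i\tc_i(s^*)=c(s^*)-F^*$. The difference of these sums is $\Delta$, so
\begin{equation}\label{eq-X}
F^*+C(s^0)+X=c(s^*)-\Delta .
\end{equation}
If $x_{ij}=0$, then $b_j=s_i^*=\{f_k\}$ and $b_i=s_j^*=\{f_\ell\}$ for some $k,\ell$. Either $k=\ell$, or $(i,j)$ is a swap. Therefore
\begin{equation}\label{eq-nonswap}
d(b_i,b_j)\le x_{ij}\qquad\text{unless $(i,j)$ is a swap.}
\end{equation}
None of the three assignments opens a new facility, so each has facility cost at most $F^*$. By \eqref{eq-nonswap}, $D(s^0)\le X+Z$. Together with \eqref{eq-X}, this proves \eqref{eq-s0}.

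Each agent plays $b_i$ in one of $s^1,s^2$ and $s_i^*$ in the other, so $C(s^1)+C(s^2)=C(s^0)+C^*$. Now consider $D(s^1)+D(s^2)$. A pair with one member in each class contributes exactly $w(i,j)x_{ij}$. A pair inside one class is not a swap, so it contributes
\[
w(i,j)\bigl(d(b_i,b_j)+d(s_i^*,s_j^*)\bigr)\le w(i,j)x_{ij}+w(i,j)\,d(s_i^*,s_j^*).
\]
The last terms sum to at most $D^*-Z$, because all swaps are omitted. Hence
\[
\Phi(s^1)+\Phi(s^2)\le\bigl(F^*+C(s^0)+X\bigr)+\bigl(F^*+C^*+D^*\bigr)-Z .
\]
The first bracket equals $c(s^*)-\Delta$ and the second equals $c(s^*)-D^*$, which proves \eqref{eq-s12}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-single}]
By \eqref{eq-half}, $2Z\le2D^*\le c(s^*)-C^*\le c(s^*)-2\Delta$. So \eqref{eq-pos} and \eqref{eq-s0} give
\[
\PoS\cdot c(s^*)\le2\Phi(s^0)\le3c(s^*)-4\Delta,
\]
which is the first bound. Next, apply \eqref{eq-pos} to $s^0,s^1,s^2$ with weights $1,\frac12,\frac12$. By Lemma~\ref{lem-three} and $Z\le D^*$,
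\[
2\PoS\cdot c(s^*)\le2\Phi(s^0)+\Phi(s^1)+\Phi(s^2)\le4c(s^*)-3\Delta+Z-D^*\le4c(s^*)-3\Delta,
\]
which is the second bound. Their average with weights $\frac47$ and $\frac37$ is $1-\frac37\PoS$.
\end{proof}

\subsection{Matching lower bound}

\begin{theorem}\label{thm-single-tight}
In the single-facility model, the closure of the set of points of all instances is the quadrilateral with vertices $(1,0)$, $(1,\frac12)$, $(\frac75,\frac25)$, $(2,0)$. This remains true for simple instances with at most two facilities. In particular, the constant $\frac37$ in Theorem~\ref{thm-single} cannot be increased.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-single}, every point lies in the quadrilateral. By Section~\ref{sec-combine}, it remains to approach $(\frac75,\frac25)$.

Let $0<\eps<\frac12$. Take two facilities of cost zero and four agents $1,2,1',2'$. The nonzero disconnection costs are $w(1,2)=1$ and $w(1,1')=w(2,2')=3+2\eps$. The connection costs are
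\[
\begin{array}{c|cccc}
 &1&2&1'&2'\\\hline
f_1&4+3\eps&0&0&20\\
f_2&0&4+3\eps&20&0
\end{array}
\]
The empty assignment is stable and costs $14+8\eps<20$. So we may ignore assignments in which $1'$ uses $f_2$ or $2'$ uses $f_1$. Say that agent $i\in\{1,2\}$ is \emph{at home} if it uses $f_i$. If it is not at home, it is disconnected from $i'$.

\textbf{Case 1, both are at home.} The cost is at least $2(4+3\eps)+2=10+6\eps$, with equality exactly when $1'$ uses $f_1$ and $2'$ uses $f_2$.

\textbf{Case 2, exactly one is at home.} The cost is at least $(4+3\eps)+2(3+2\eps)=10+7\eps$.

\textbf{Case 3, neither is at home.} All three pairs are disconnected, and the cost is $14+8\eps$.

Thus the optimum is unique and costs $10+6\eps$. An agent at home pays at least $4+3\eps$, while using no facility would cost it $4+2\eps$. So no assignment in Case 1 or Case 2 is stable. In $s^*$, agents $1'$ and $2'$ pay nothing. Each of agents $1$ and $2$ pays $5+3\eps$, and its best response is the other facility, at cost $3+2\eps$. Hence $\Delta=4+2\eps$, and the point of the instance is
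\[
\left(\frac{14+8\eps}{10+6\eps},\ \frac{4+2\eps}{10+6\eps}\right)\longrightarrow\left(\frac75,\frac25\right)\qquad\text{as }\eps\to0.\qedhere
\]
\end{proof}

Two facilities are necessary for this. If $m=1$ there are no swaps, so \eqref{eq-pos} and \eqref{eq-s0} give $\Delta/c(s^*)\le1-\frac12\PoS$, and $I(x)$ attains equality for $1<x<2$. The single-facility tradeoff is therefore determined for every $m$.

\section{Multiple Facilities per Agent}\label{sec-multi}

In this model \eqref{eq-nonswap} fails even for pairs that are connected in $s^*$. If $i$ and $j$ share two facilities and each leaves a different one, neither expects to lose the connection, yet together they lose it. The weight of such a pair cannot be bounded in terms of $c(s^*)$.

\subsection{Paying agents to stabilize $s^*$}

\begin{theorem}\label{thm-multi}
For every instance of the multiple-facility model,
\[
\frac{\Delta}{c(s^*)}\le\min\left\{\frac12,\ \frac94-\PoS\right\}.
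\]
\end{theorem}

The proof tracks only the pairs that are disconnected in the potential minimizer $\hs$. Let $h(i,j)=w(i,j)$ for these pairs, and $h(i,j)=0$ for all others. For $T\subseteq\A$, let $h(T)$ be the sum of $h$ over the pairs inside $T$, and for $i\notin T$ let $h(i,T)=\sum_{j\in T}h(i,j)$. Define the \emph{slack} of $T$ at $f_k$ by
\[
\sigma_k(T)=c(f_k)+\sum_{i\in T}w(i,f_k)-h(T).
\]
Adding $f_k$ to $\hs_i$ for every $i\in T$ raises $\Phi$ by at most $\sigma_k(T)$. Since $\hs$ is a minimizer,
\begin{equation}\label{eq-slack}
\sigma_k(T)\ge0\qquad\text{for all $k$ and $T$.}
\end{equation}

In the rest of this subsection, $k$ and $\ell$ index only facilities that are open in $s^*$. Let $S_k$ be the set of users of $f_k$ in $s^*$, let $r_{ij}=|s_i^*\cap s_j^*|$, and put
\[
\eta=\sum_k\sigma_k(S_k)+\sum_{(i,j):\,r_{ij}\ge2}(r_{ij}-1)\,h(i,j).
\]
We first show that a large Price of Stability forces $\eta$ to be small.

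\begin{lemma}\label{lem-eta}
$\eta\le(2-\PoS)\,c(s^*)$.
\end{lemma}

\begin{proof}
Since $\sum_kh(S_k)=\sum_{(i,j)}r_{ij}h(i,j)$, we have $\eta=F^*+C^*-\sum_{(i,j):\,r_{ij}\ge1}h(i,j)$. The pairs with $r_{ij}=0$ have total $h$-weight at most $D^*$. Therefore
\[
D(\hs)=\sum_{(i,j)}h(i,j)\le F^*+C^*-\eta+D^*=\Phi(s^*)-\eta .
\]
It follows that $\PoS\cdot c(s^*)\le c(\hs)=\Phi(\hs)+D(\hs)\le2\Phi(s^*)-\eta\le2c(s^*)-\eta$.
\end{proof}

For $i\in S_k$, let $N_{ik}=\{j\ne i: s_i^*\cap s_j^*=\{f_k\}\}$ be the set of agents whom $i$ reaches only through $f_k$. For fixed $i$ these sets are disjoint. Define
\[
u_{ik}=\bigl(w(i,f_k)-h(i,N_{ik})\bigr)^+\ \text{ for }i\in S_k,\qquad
v_{i\ell}=\bigl(h(i,S_\ell)-w(i,f_\ell)\bigr)^+\ \text{ for }i\notin S_\ell .
\]
These measure the incentives to leave $f_k$ and to join $f_\ell$, with respect to the weights $h$.

\begin{lemma}\label{lem-uv}
$\sum_k\sum_{i\in S_k}u_{ik}+\sum_\ell\sum_{i\notin S_\ell}v_{i\ell}\le2\eta$.
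\end{lemma}

\begin{proof}
Fix $k$. Let $U=\{i\in S_k:u_{ik}>0\}$, and let $\mu_k$ be the $h$-weight of the pairs inside $S_k$ with $r_{ij}\ge2$. Every pair inside $S_k$ that meets $U$ is counted in $\mu_k$ or in $h(i,N_{ik})$ for some $i\in U$. So by \eqref{eq-slack},
\[
0\le\sigma_k(S_k\setminus U)\le\sigma_k(S_k)-\sum_{i\in U}w(i,f_k)+\sum_{i\in U}h(i,N_{ik})+\mu_k
=\sigma_k(S_k)+\mu_k-\sum_{i\in S_k}u_{ik}.
\]
Similarly, with $V=\{i\notin S_k:v_{ik}>0\}$,
\[
0\le\sigma_k(S_k\cup V)\le\sigma_k(S_k)+\sum_{i\in V}\bigl(w(i,f_k)-h(i,S_k)\bigr)=\sigma_k(S_k)-\sum_{i\notin S_k}v_{ik}.
\]
Add the two inequalities and sum over $k$. The lemma follows because
\[
\sum_k\mu_k=\sum_{(i,j):\,r_{ij}\ge2}r_{ij}\,h(i,j)\le2\sum_{(i,j):\,r_{ij}\ge2}(r_{ij}-1)\,h(i,j).\qedhere
\]
\end{proof}

One facility $f_\ell$ may be a useful replacement for many facilities of agent $i$, so we divide $v_{i\ell}$ among them. For $i\in S_k\setminus S_\ell$, let $\theta_{ik\ell}=h(i,N_{ik}\cap S_\ell)/h(i,S_\ell)$, taken to be $0$ if the denominator is $0$. As the sets $N_{ik}$ are disjoint, $\sum_k\theta_{ik\ell}\le1$. For $i\in S_k$, define the payment
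\[
\pi_{ik}=\frac14w(i,f_k)+\frac12u_{ik}+\frac12\sum_{\ell:\,i\notin S_\ell}\theta_{ik\ell}\,v_{i\ell}.
\]

\begin{lemma}\label{lem-pi}
For every agent $i$ and every set $s_i'$ of facilities open in $s^*$, whether or not it is a valid deviation, $g_i(s^*,s_i')\le\sum_{f_k\in s_i^*\setminus s_i'}\pi_{ik}$.
\end{lemma}

\begin{proof}
Let $K=s_i^*\setminus s_i'$ and $R=s_i'\setminus s_i^*$. Let $G$ and $L$ be the total $w$-weights of the connections that $i$ gains and loses by switching. The gain is
\[
g=w(i,K)-w(i,R)+G-L.
\]
We bound $g+G$ using the optimality of $s^*$, and $g-G$ using the weights $h$.

Lemma~\ref{lem-min}(a) with $\lambda=2$ gives $g\le\frac12(w(i,K)-w(i,R))$. Switching to $s_i^*\cup R$ instead creates the same new connections and loses none. For that strategy the same lemma gives $G-w(i,R)\le-\frac12w(i,R)$. Adding the two inequalities,
\begin{equation}\label{eq-plus}
g+G\le\tfrac12w(i,K).
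\end{equation}

If $f_k\in K$ and $j\in N_{ik}$, then $i$ loses its connection to $j$ unless $j\in S_\ell$ for some $f_\ell\in R$. Write $\theta_\ell=\sum_{f_k\in K}\theta_{ik\ell}\in[0,1]$ for $f_\ell\in R$. Since $0\le h\le w$,
\[
L\ge\sum_{f_k\in K}\Bigl(h(i,N_{ik})-\sum_{f_\ell\in R}h(i,N_{ik}\cap S_\ell)\Bigr)
=\sum_{f_k\in K}h(i,N_{ik})-\sum_{f_\ell\in R}\theta_\ell\,h(i,S_\ell).
\]
Using $w(i,f_\ell)\ge\theta_\ell\,w(i,f_\ell)$, we obtain
\begin{align}
g-G&\le\sum_{f_k\in K}\bigl(w(i,f_k)-h(i,N_{ik})\bigr)+\sum_{f_\ell\in R}\bigl(\theta_\ell\,h(i,S_\ell)-w(i,f_\ell)\bigr)\notag\\
&\le\sum_{f_k\in K}u_{ik}+\sum_{f_\ell\in R}\theta_\ell\,v_{i\ell}.\label{eq-minus}
\end{align}
The average of \eqref{eq-plus} and \eqref{eq-minus} gives $g\le\sum_{f_k\in K}\pi_{ik}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-multi}]
The bound $\frac12$ is \eqref{eq-half}. Lemma~\ref{lem-pi} shows that $(-Q_i(s^*,f_k))^+\le\pi_{ik}$. By Lemmas~\ref{lem-min}(c), \ref{lem-uv} and \ref{lem-eta}, in that order,
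\[
\Delta\le\sum_k\sum_{i\in S_k}\pi_{ik}\le\frac14C^*+\eta\le\Bigl(\frac94-\PoS\Bigr)c(s^*).\qedhere
\]
\end{proof}

\subsection{Matching lower bound}

\begin{theorem}\label{thm-multi-tight}
In the multiple-facility model, the closure of the set of points of all instances is the pentagon with vertices $(1,0)$, $(1,\frac12)$, $(\frac74,\frac12)$, $(2,\frac14)$, $(2,0)$. This remains true for simple instances.
\end{theorem}

Both new vertices come from the following \emph{covering instances}, in which only one agent, the \emph{hub}, has a real choice. All facility costs are zero, and $M$ is a large number. There is a set of agents called \emph{clients}. Client $j$ has a set $\F_j\subseteq\F$ and a \emph{weight}, which is its disconnection cost with the hub. Its connection cost is $0$ on $\F_j$ and $M$ elsewhere. For each $f\in\F_j$ there is a further agent, an \emph{anchor}, whose connection cost is $0$ for $f$ and $M$ elsewhere, and whose disconnection cost with $j$ is $M$. All other disconnection costs are zero.

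In any assignment of cost less than $M$, each client $j$ uses exactly $\F_j$, and each anchor uses exactly its own facility. Such an assignment is determined by the hub's strategy $H$. Call $j$ \emph{uncovered} if $H\cap\F_j=\emptyset$. The hub pays its connection cost plus the uncovered weight, while the social cost is that connection cost plus twice the uncovered weight.

\begin{proof}[Proof of Theorem~\ref{thm-multi-tight}]
By Theorem~\ref{thm-multi} and $1\le\PoS\le2$, every point lies in the pentagon. By Section~\ref{sec-combine}, it remains to approach $(\frac74,\frac12)$ and $(2,\frac14)$. For each of these vertices, no other point of the pentagon is at least as large in both coordinates. So lower bounds on $\PoS$ and $\Delta/c(s^*)$ that tend to the vertex are enough. Let $N\ge3$, $\eps=1/N$ and $M=10N$. Each construction has $N$ blocks, indexed by $t$.

\medskip
\textbf{The vertex $(\frac74,\frac12)$.} Block $t$ has facilities $x_t,y_t,z_t$, which cost the hub $2-\eps$, $2-\eps$ and $1-2\eps$. It has three \emph{light} clients, with sets $\{x_t\}$, $\{y_t\}$, $\{x_t,y_t\}$ and weights $1$, $1$, $1-2\eps$. In addition, for all $t<t'$, $f\in\{x_t,y_t\}$ and $f'\in\{x_{t'},y_{t'}\}$, there is a \emph{heavy} client with set $\{f,f',z_t,z_{t'}\}$ and weight $M$.

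The facilities $x_t,y_t$ and the light clients of block $t$ contribute $4-2\eps$, $4-\eps$ or $6-4\eps$ to the social cost, according as $H$ contains both, one or neither of $x_t,y_t$. Using $z_t$ adds a positive cost. So the unique optimum has $H=\{x_1,y_1,\dots,x_N,y_N\}$, which also covers the heavy clients, and $c(s^*)=N(4-2\eps)$. By leaving any one of these $2N$ facilities, the hub uncovers only one client, of weight $1$, and gains $1-\eps$. Hence $\Delta\ge2N(1-\eps)$.

Now take a stable assignment of cost less than $M$. Note that $z_t$ covers every heavy client that $x_t$ or $y_t$ covers. If $z_t\in H$, then $x_t,y_t\notin H$, since leaving either would save $2-\eps$ and uncover weight at most $2-2\eps$. If $z_t\notin H$, then $H$ misses $x_t$ or $y_t$, since otherwise replacing $x_t$ by $z_t$ would gain $(2-\eps)-(1-2\eps)-1=\eps$. Two blocks with $z_t\notin H$ would therefore leave a heavy client uncovered. So in at least $N-1$ blocks the hub uses $z_t$ alone, and each such block contributes $(1-2\eps)+(6-4\eps)$. Thus every stable assignment costs at least $(N-1)(7-6\eps)$, and as $N\to\infty$,
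\[
\PoS\ge\frac{(N-1)(7-6\eps)}{N(4-2\eps)}\to\frac74,\qquad
\frac{\Delta}{c(s^*)}\ge\frac{2-2\eps}{4-2\eps}\to\frac12 .
\]

\textbf{The vertex $(2,\frac14)$.} Block $t$ has facilities $x_t,y_t$, which cost the hub $4+\eps$ and $2+2\eps$. It has two clients of weight $2$, with sets $\{x_t\}$ and $\{x_t,y_t\}$. There is also one \emph{common} client, with set $\{y_1,\dots,y_N\}$ and weight $1$.

Block $t$ contributes $4+\eps$ to the social cost if the hub uses $x_t$ alone in it, and at least $6+2\eps$ otherwise. The common client contributes at most $2$. So the unique optimum has $H=\{x_1,\dots,x_N\}$, and $c(s^*)=N(4+\eps)+2$. Replacing any $x_t$ by $y_t$ uncovers weight $2$ and covers the common client, so the hub gains $(4+\eps)-(2+2\eps)-2+1=1-\eps$. Hence $\Delta\ge N(1-\eps)$.

In a stable assignment of cost less than $M$, the hub uses no $x_t$, since leaving it would save $4+\eps$ and uncover weight at most $4$. It uses at most one $y_t$, since otherwise leaving one would save $2+2\eps$ and uncover weight $2$. Thus every stable assignment costs at least $8(N-1)$, and
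\[
\PoS\ge\frac{8(N-1)}{N(4+\eps)+2}\to2,\qquad
\frac{\Delta}{c(s^*)}\ge\frac{N(1-\eps)}{N(4+\eps)+2}\to\frac14 .\qedhere
\]
\end{proof}

\subsection{Leaving several facilities at once}

In this subsection only, every set of facilities counts as a valid deviation in Definition~\ref{def-stable}, and $\PoS$ and $\Delta$ are defined accordingly.

\begin{theorem}\label{thm-free}
With unrestricted deviations, Theorems~\ref{thm-multi} and \ref{thm-multi-tight} remain true for instances with zero facility costs. With positive facility costs, $\Delta/c(s^*)$ can exceed any constant less than $1$.
\end{theorem}

\begin{proof}
Suppose that facility costs, and hence prices, are zero. By Lemma~\ref{lem-min}(a), $\hs$ is stable against all deviations, so \eqref{eq-pos} and Lemma~\ref{lem-eta} still hold. Lemma~\ref{lem-min}(a) also shows that the payments $\frac12w(i,f_k)$ stabilize $s^*$, and by Lemma~\ref{lem-pi} so do the payments $\pi_{ik}$. This gives both upper bounds. Allowing more deviations cannot lower $\PoS$ or $\Delta$, and it does not affect Lemma~\ref{lem-convex} or the instances $I(x)$. So the lower bounds carry over too.

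For the second claim, let $r\ge2$ and take $m=4r$ facilities of cost $1$. There is one agent for each ordered pair $(K,K')$ of disjoint $r$-sets of facilities; let $n$ be the number of agents. The connection cost of $(K,K')$ is $0$ on $K$, is $a=6m/(nr^2)$ on $K'$, and is $m+1$ elsewhere. Call $(K,K')$ and $(L,L')$ \emph{adjacent} if
\[
|K\cap L|=|K'\cap L|=|K\cap L'|=1\quad\text{and}\quad K'\cap L'=\emptyset .
\]
Such pairs exist, since they involve $4r-3\le m$ facilities. Adjacent agents have disconnection cost $m+1$, and all other pairs have disconnection cost $0$. The assignment in which each $(K,K')$ uses $K$ costs $m$. We claim that it is the unique optimum.

In an assignment of cost at most $m$, each agent stays within $K\cup K'$ and all adjacent pairs are connected. An adjacent pair can meet at exactly three facilities, and by symmetry every triple of facilities arises in this way. So at most two facilities are closed.

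Suppose that some facility $f$ is closed. A \emph{slot} is an agent $(K,K')$ with $f\in K$ together with a facility of $K'$; it is \emph{used} if the agent uses that facility. There are $nr^2/m$ slots. Choose uniformly at random an ordered adjacent pair with $K\cap L=\{f\}$. It determines two slots, through $K'\cap L$ and $K\cap L'$, and at least one of them is used. The permutations of $\F$ that fix $f$ act transitively on slots, so each of these two slots is uniformly distributed. Hence at least half of all slots are used, at a connection cost of at least $anr^2/(2m)=3$. The social cost is then at least $(m-2)+3$, a contradiction.

So all facilities are open and no connection cost is paid, which means that each agent stays within $K$. It must use all of $K$, because each $f\in K$ is its only meeting place with some adjacent agent. This proves the claim.

At $s^*$, agent $i=(K,K')$ can switch from $K$ to $K'$ and remain connected to all adjacent agents, with gain $-ra$. Stability thus requires $\sum_{f\in K}(\gamma_i(f)-\Delta_i(f))\le ra$. Summing over the agents gives $m-\Delta\le nra=6m/r$, so $\Delta/c(s^*)\ge1-6/r$.
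\end{proof}

Thus Theorem~\ref{thm-multi} fails if unrestricted deviations and positive facility costs are allowed together. That variant lies outside the models of \cite{AZ}, and we do not determine its full region.

\section{Payments with a Limited Budget}\label{sec-budget}

We return to the two models of Section~\ref{sec-model}. A coordinator who cannot afford to stabilize $s^*$ may still be able to stabilize a good solution.

\begin{theorem}\label{thm-budget}
In either model, for every instance and every $0\le\beta\le\frac12$, some assignment of cost at most $2(1-\beta)c(s^*)$ can be stabilized with total payment at most $\beta\,c(s^*)$. The factor $2(1-\beta)$ is the best possible for every such $\beta$.
\end{theorem}

\begin{proof}
Let $\lambda=1/(1-\beta)\in[1,2]$, and let $s$ minimize $\Phi_\lambda$. Then $C(s)\le\Phi_\lambda(s)\le\Phi_\lambda(s^*)\le c(s^*)$. By Lemma~\ref{lem-min}(c), a total payment of at most $\beta\,C(s)\le\beta\,c(s^*)$ stabilizes $s$. Moreover, $c(s)\le\frac2\lambda\Phi_\lambda(s)\le2(1-\beta)c(s^*)$.

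Tightness is trivial for $\beta=\frac12$. For $\beta<\frac12$, take $I(x)$ with $\lambda<x<2$. Stabilizing its optimum requires a payment of $x-1>\beta x$, which exceeds the budget. Every other assignment costs at least $\frac2x\,c(s^*)$, and $\frac2x\to2(1-\beta)$ as $x\downarrow\lambda$.
\end{proof}

\end{document}
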